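# A short proof of global existence for a biofilm model with a Navier–Stokes obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gokieli, Kenmochi and Niezgódka stated a global existence theorem for a biofilm model in which the fluid speed is bounded by a function of the biomass density. This bound may be zero or infinite. We give a short, self-contained proof, using one decoupled time discretization and one passage to the limit. The hard point is strong convergence of the velocities. We reduce it to the identity $\|\nabla z\|=\|\operatorname{curl}z\|$ for solenoidal fields vanishing on the boundary. The obstacle only has to be continuous.

## 1. Introduction

The model of [1] couples a biomass density $u$, a nutrient concentration $w$ and a solenoidal velocity $v$:

$$
\begin{aligned}
&u_t+v\cdot\nabla u-\Delta d_1(u)+bu=f(w)u,\\
&w_t+v\cdot\nabla w-\operatorname{div}(d(u)\nabla w)=-f(w)u,\\
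&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P=g\quad\text{subject to } |v|\le p_0(\rho*u).
\end{aligned}
$$

The last line is understood as a variational inequality, and $\rho$ is a fixed mollifier. The obstacle $p_0(\rho*u)$ is infinite in clear fluid and zero in solid biomass. The main theorem of [1], Theorem 6.2, asserts that a global weak solution exists.

**Previous results.** The proof in [1] regularizes the obstacle, mollifies the couplings and introduces a boundary cutoff. It proves well-posedness and continuous dependence for three evolution problems, using time-dependent subdifferentials and Mosco convergence. It then applies Schauder's theorem and removes the regularization. Strong convergence of the velocities is imported from a separate paper [2].

The authors later reported a gap in the use of the Helmholtz decomposition in [2]; see [3, §1]. Their correction [3, §4] again uses that decomposition, and assumes that the obstacle is Lipschitz near its zero set. They note that such an assumption should also be required in [1]. To my knowledge, [1], [2] and [3] together form the only previous proof.

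Related recent papers treat different problems: constraints on the deformation rate with a positive threshold [4], local strong solutions [5], and a Brinkman–biofilm system [6].

**What is new.**

1. *The compactness argument.* The inequality controls $v_t$ only against solenoidal fields supported in the fluid region. That region is an unknown open set with no regularity, and such fields do not detect gradients of harmonic functions in it. Lemma 2 shows in a few lines that they nevertheless determine the velocity. No Helmholtz decomposition or approximation of the fluid region is needed.
2. *The construction.* Each time step solves three standard elliptic problems in succession, with the original obstacle and nonlinearities. There is no fixed-point argument for the coupling and no theory of evolution equations.
3. *The hypotheses.* We obtain all conclusions of [1, Theorem 6.2] without the additional assumption of [3]. The initial velocity need only be in $L^2$ and satisfy the non-strict constraint.

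**Borrowed ideas.** Shrinking the test functions, bounding a total variation and applying Helly's theorem are ideas from [2]. The discretization is Rothe's method, and the biomass estimate is of Alt–Luckhaus type [7]. Lemma 3 is an elementary relative of the compactness criteria in [8, 9]. No result of [1]–[9] is used in the proof.

## 2. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Let $\Gamma_0\subset\partial\Omega$ be compact with positive surface measure, let $T>0$, and put $Q=\Omega\times(0,T)$. Set

$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad V_0=\{z\in V: z=0\text{ on }\Gamma_0\}.$$

Let $\mathbf H,\mathbf V,\mathbf W$ be the closures of the solenoidal fields of $C_c^\infty(\Omega)^3$ in $L^2$, $H^1$ and $W^{1,4}$ respectively. Then $\mathbf W$ embeds continuously in $\mathbf V$ and in $C(\overline\Omega)^3$. We write $(y,z)=\int_\Omega y\cdot z$, and $\|\cdot\|$ for the $L^2(\Omega)$ norm. Functions are extended by zero before convolution.

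Fix $u^*,b,\nu>0$ and assume the following.

* **(A1)** $p_0:[0,u^*]\to[0,\infty]$ is continuous. The kernel $\rho\in C_c(\mathbb R^3)$ is nonnegative with integral $1$.
* **(A2)** $d:[0,u^*]\to(0,\infty)$ is continuous. The function $f:[0,1]\to\mathbb R$ is Lipschitz with constant $L$, and $f(0)\le0\le f(1)$.
* **(A3)** $d_1:[0,u^*)\to[0,\infty)$ is strictly increasing, possibly discontinuous, with $d_1(0+)=0$ and $d_1(u^*-)=\infty$.

Put $\hat\beta(r)=\int_0^r d_1$ on $[0,u^*]$ and $\hat\beta=\infty$ elsewhere. Its subdifferential $\beta$ is the graph of $d_1$, with the jumps filled in and $\beta(0)=(-\infty,0]$. Hence

$$\gamma:=\beta^{-1}:\mathbb R\to[0,u^*)$$

is a single-valued nondecreasing surjection. In particular $\gamma$ is bounded and continuous.

For a continuous $p:\overline Q\to[0,\infty]$, define the test class

$$\mathcal K(p)=\{\eta\in C^1([0,T];\mathbf W):\ |\eta|\le p\text{ on }\overline Q,\ \ p>0\text{ on }\operatorname{supp}\eta\},$$

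where $\operatorname{supp}\eta$ is the closure of $\{\eta\neq0\}$ in $\overline Q$.

**Theorem 1.** *Assume (A1)–(A3). Let $g\in L^2(0,T;\mathbf H)$, and let $u_0,w_0\in H$ and $v_0\in\mathbf H$ satisfy*

$$\hat\beta(u_0)\in L^1(\Omega),\qquad 0\le w_0\le1,\qquad |v_0|\le p_0(\rho*u_0)\quad\text{a.e.}$$

*Then there are functions $u,\theta,w,v$ with the following properties.*

**(i)** *The function $u\in W^{1,2}(0,T;V_0^*)$ is weakly continuous in $H$, with $0\le u\le u^*$ and $u(0)=u_0$. Moreover $\theta\in L^2(0,T;V_0)$, $\theta\in\beta(u)$ a.e., and for a.e. $t$,*

$$\langle u',z\rangle+(\nabla\theta-uv,\nabla z)=((f(w)-b)u,z)\qquad\forall z\in V_0.\tag{1}$$

**(ii)** *The function $w\in L^2(0,T;V)\cap W^{1,2}(0,T;V^*)$ satisfies $0\le w\le1$, $w(0)=w_0$, and for a.e. $t$,*

$$\langle w',z\rangle+(d(u)\nabla w-wv,\nabla z)=-(f(w)u,z)\qquad\forall z\in V.\tag{2}$$

**(iii)** *The obstacle $p=p_0(\rho*u)$ is continuous on $\overline Q$. The function $v:[0,T]\to\mathbf H$ is bounded, lies in $L^2(0,T;\mathbf V)$, and has $v(0)=v_0$. For every $t$, $|v(t)|\le p(\cdot,t)$ a.e. in $\Omega$. For every $\eta\in\mathcal K(p)$, the function $t\mapsto(v(t),\eta(t))$ has bounded variation on $[0,T]$, and for every $t\in[0,T]$,*

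$$
\begin{aligned}
\tfrac12\|v(t)-\eta(t)\|^2+\int_0^t\big[(\eta'-g,v-\eta)&+\nu(\nabla v,\nabla(v-\eta))\\
&+(v\cdot\nabla v,v-\eta)\big]\,ds\le\tfrac12\|v_0-\eta(0)\|^2 .
\end{aligned}\tag{3}
$$

**This contains [1, Theorem 6.2].** The hypotheses there imply ours, with $\rho=\rho_\varepsilon$ and $p_0(0)=\infty$. Conclusions (i)–(iii) give Definitions 3.1, 4.1 and 5.1 of [1]. Two points of translation deserve mention.

* In [1], equation (1) is also written as an inclusion for the subdifferential of $y\mapsto\int_\Omega\hat\beta(y)$ in $V_0^*$. That form asks for $(\theta,y-u)\le\int\hat\beta(y)-\int\hat\beta(u)$, which follows by integration from $\theta\in\beta(u)$.
* In [1], $p>0$ is equivalent to $\rho_\varepsilon*u<\delta_0$. The test functions there are the members of $\mathcal K(p)$ with compact support in $\Omega\times[0,T]$; see also [2, Definition 1.1].

As in [1], neither uniqueness nor time continuity of $v$ is asserted.

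## 3. Tools

Besides basic functional analysis and the Poincaré, Sobolev and Rellich theorems, we use three classical facts.

* **Lions–Stampacchia [10].** Let $a$ be a bounded coercive bilinear form on a Hilbert space, not necessarily symmetric. Let $\ell$ be a bounded linear functional and $K$ a nonempty closed convex set. Then some $y\in K$ satisfies $a(y,z-y)\ge\ell(z-y)$ for all $z\in K$. When $K$ is the whole space, this is the Lax–Milgram lemma.
* **Helly.** A uniformly bounded sequence of real functions on $[0,T]$ with uniformly bounded variation has a subsequence converging at every point.
* **Level sets [11, Lemma 7.7].** If $z\in H^1(\Omega)$, then $\nabla z=0$ a.e. on $\{z=0\}$.

We also use the usual antisymmetry. For $a\in\mathbf V$ and scalar or vector functions $y,z\in H^1$,

$$(a\cdot\nabla y,z)=-(a\cdot\nabla z,y),\qquad\text{so}\qquad(a\cdot\nabla z,z)=0.\tag{4}$$

This follows by integration by parts and density, since $H^1\subset L^4$.

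The first lemma is the key observation.

**Lemma 2.** *Let $U\subset\Omega$ be any open set. Suppose that $z\in\mathbf V$ vanishes a.e. on $\Omega\setminus U$, and that $(z,\operatorname{curl}\phi)=0$ for all $\phi\in C_c^\infty(U)^3$. Then $z=0$.*

*Proof.* The second hypothesis says that $\operatorname{curl}z=0$ a.e. in $U$. The first gives $\nabla z=0$ a.e. in $\Omega\setminus U$, by the level set property. So $\operatorname{curl}z=0$ a.e. in $\Omega$.

For solenoidal $y\in C_c^\infty(\Omega)^3$ we have $-\Delta y=\operatorname{curl}\operatorname{curl}y$, and hence $\|\nabla y\|=\|\operatorname{curl}y\|$. This identity extends to $\mathbf V$ by density. Thus $\nabla z=0$, and $z=0$ by Poincaré's inequality. ∎

The second lemma allows us to work at one time $t$ at a time.

**Lemma 3.** *Let $X$ be a separable Hilbert space. Let $y_n:(0,T)\to X$ and $E_n:(0,T)\to[0,\infty)$ be measurable, with $\|y_n(t)\|_X\le C$ and $\int_0^TE_n\le C$. Suppose that for each $t$:*

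*(a) every subsequence along which $E_n(t)$ is bounded has a further subsequence along which $y_n(t)$ converges in $X$;*

*(b) any two limits obtained in this way are equal.*

*Then $(y_n)$ converges in $L^2(0,T;X)$.*

*Proof.* Fix $M>0$. Let $D_{nm}(t)=\|y_n(t)-y_m(t)\|_X^2$ if $E_n(t)+E_m(t)\le M$, and $D_{nm}(t)=0$ otherwise. For each $t$, $D_{nm}(t)\to0$ as $n,m\to\infty$, since otherwise (a) would produce two distinct limits. The set where $E_n+E_m>M$ has measure at most $2C/M$. Therefore

$$\int_0^T\|y_n-y_m\|_X^2\le\int_0^TD_{nm}+\frac{8C^3}{M}.$$

The integral on the right tends to $0$ by dominated convergence. Since $M$ is arbitrary, $(y_n)$ is Cauchy. ∎

## 4. Proof of Theorem 1

Let $h=T/N$ with $N\in\mathbb N$ so large that $hLu^*\le1$. Constants $C$ do not depend on $h$.

### Step 1. The scheme

Put $t_k=kh$ and $g^k=h^{-1}\int_{t_{k-1}}^{t_k}g$. Start from $u^0=u_0$, $w^0=w_0$, and any $v^0\in\mathbf V$ with $\|v^0-v_0\|\le h$.

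Suppose that $0\le u^{k-1}\le u^*$, $0\le w^{k-1}\le1$ and $v^{k-1}\in\mathbf V$. We construct the next triple with the same properties.

*Biomass.* Find $\theta^k\in V_0$ such that $u^k:=\gamma(\theta^k)$ satisfies, for all $z\in V_0$,

$$\tfrac1h(u^k-u^{k-1},z)+(\nabla\theta^k-u^{k-1}v^{k-1},\nabla z)=((f(w^{k-1})-b)u^{k-1},z).\tag{5}$$

This is the Euler equation of

$$\theta\mapsto\tfrac12\|\nabla\theta\|^2+\tfrac1h\int_\Omega\int_0^{\theta(x)}\gamma(s)\,ds\,dx-\ell(\theta),$$

where $\ell\in V_0^*$ collects the known terms. The functional is convex, continuous, coercive and Gâteaux differentiable on $V_0$. So a minimizer exists and solves (5). The range of $\gamma$ gives $0\le u^k\le u^*$.

*Nutrient.* Find $w^k\in V$ such that, for all $z\in V$,

$$\tfrac1h(w^k-w^{k-1},z)+(d(u^{k-1})\nabla w^k-w^kv^{k-1},\nabla z)=-(f(w^{k-1})u^{k-1},z).\tag{6}$$

This linear problem is coercive by (4), so Lax–Milgram applies.

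For $c\in[0,u^*]$, the map $r\mapsto r-hcf(r)$ is nondecreasing on $[0,1]$. It is at least $0$ at $r=0$ and at most $1$ at $r=1$. Hence $F:=w^{k-1}-hf(w^{k-1})u^{k-1}$ takes values in $[0,1]$.

Test (6) with $z=\max(w^k-1,0)$ or with $z=\min(w^k,0)$. In both cases (4) turns the convective term into $(v^{k-1}\cdot\nabla w^k,z)=(v^{k-1}\cdot\nabla z,z)=0$, and the diffusive term is nonnegative. Thus $\|z\|^2\le(w^k-F,z)\le0$, which proves $0\le w^k\le1$.

*Velocity.* The set

$$K^k=\{z\in\mathbf V:\ |z|\le p_0(\rho*u^k)\text{ a.e.}\}$$

is closed and convex, and contains $0$. By (4) and Lions–Stampacchia, there is $v^k\in K^k$ such that the linear functional

$$R^k(z):=h(g^k,z)-(v^k-v^{k-1},z)-h\nu(\nabla v^k,\nabla z)-h(v^{k-1}\cdot\nabla v^k,z)$$

satisfies $R^k(z)\le R^k(v^k)$ for all $z\in K^k$. Since $K^k=-K^k$, it follows that

$$|R^k(z)|\le R^k(v^k)\qquad\forall z\in K^k.\tag{7}$$

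### Step 2. Estimates

We use the inequality $(y-\tilde y,y)\ge\frac12\|y\|^2-\frac12\|\tilde y\|^2$. With (4) and the definition of $R^k$, it gives

$$\tfrac12\|v^k\|^2-\tfrac12\|v^{k-1}\|^2+h\nu\|\nabla v^k\|^2+R^k(v^k)\le h(g^k,v^k).$$

Here $R^k(v^k)\ge0$ by (7), and $h\sum_k\|g^k\|^2\le\int_0^T\|g\|^2$. Summing, and using the Poincaré and Young inequalities, we get

$$\max_{0\le k\le N}\|v^k\|^2+h\sum_{k=1}^N\|\nabla v^k\|^2+\sum_{k=1}^NR^k(v^k)\le C.\tag{8}$$

Next test (5) with $h\theta^k$ and (6) with $hw^k$, and sum over $k$. Since $\theta^k\in\beta(u^k)$, we have $(u^k-u^{k-1})\theta^k\ge\hat\beta(u^k)-\hat\beta(u^{k-1})$. Using $\hat\beta\ge0$, (4), (8) and Poincaré's inequality in $V_0$, we obtain

$$h\sum_k\|\nabla\theta^k\|^2\le\int_\Omega\hat\beta(u_0)+Ch\sum_k\|\nabla\theta^k\|,\qquad (\min d)\,h\sum_k\|\nabla w^k\|^2\le C.$$

By Young's inequality, the first sum is bounded too.

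For any sequence $(y^k)$, define step functions by

$$y_h=y^k,\qquad y_h^-=y^{k-1},\qquad \dot y_h=\frac{y^k-y^{k-1}}h\qquad\text{on }(t_{k-1},t_k].$$

Set $y_h(0)=y^0$ when $y^0$ is defined, and write $\bar t=h\lceil t/h\rceil$. We have shown that

$$\theta_h,\ w_h,\ v_h\quad\text{are bounded in}\quad L^2(0,T;V_0),\ L^2(0,T;V),\ L^2(0,T;\mathbf V)\tag{9}$$

respectively. By (5) and (6), $\dot u_h$ and $\dot w_h$ are then bounded in $L^2(0,T;V_0^*)$ and $L^2(0,T;V^*)$.

### Step 3. Convergence of the obstacles

Pass to a subsequence $h\to0$ along which $\theta_h,\dot u_h,\dot w_h$ converge weakly in these spaces, to $\theta,\dot u,\dot w$. Define

$$u(t)=u_0+\int_0^t\dot u,\qquad w(t)=w_0+\int_0^t\dot w.$$

We have $u_h(s)=u_0+\int_0^{\bar s}\dot u_h$. So $u_h(s_h)\rightharpoonup u(t)$ in $V_0^*$ whenever $s_h\to t$. Since $u_h(s_h)$ is bounded in $H$, the convergence also holds weakly in $H$. The same argument applies to $w_h$:

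$$u_h(s_h)\rightharpoonup u(t),\quad w_h(s_h)\rightharpoonup w(t)\quad\text{in }H\quad\text{whenever }s_h\to t.\tag{10}$$

In particular $0\le u(t)\le u^*$ and $0\le w(t)\le1$ for all $t$. Being bounded in $H$ and continuous in $V_0^*$, $u$ is weakly continuous in $H$.

Put $p=p_0(\rho*u)$ and $p_h=p_0(\rho*u_h)$. We have $(\rho*u)(x,t)=(u(t),\rho(x-\cdot))$, and $x\mapsto\rho(x-\cdot)$ is strongly continuous in $H$. Hence $p$ is continuous on $\overline Q$, and (10) gives

$$p_h(x_h,s_h)\to p(x,t)\ \text{ in }[0,\infty]\quad\text{whenever }(x_h,s_h)\to(x,t)\text{ in }\overline Q.\tag{11}$$

This has two consequences. First,

$$\text{for }t>0,\text{ every weak cluster point }z\text{ of }(v_h(t))\text{ in }\mathbf H\text{ satisfies }|z|\le p(\cdot,t)\text{ a.e.}\tag{12}$$

Indeed, the set $\{y\in\mathbf H:|y|\le\sup_{h\le1/n}p_h(\cdot,t)\text{ a.e.}\}$ is closed and convex, and contains $v_h(t)$ for $h\le1/n$. So it contains $z$. Now let $n\to\infty$.

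Second, put $\mathcal K_0=\{\lambda\eta:\eta\in\mathcal K(p),\ 0<\lambda<1\}$. Then

$$\text{for each }\eta\in\mathcal K_0\text{ and all small }h,\qquad \eta^k:=\eta(t_k)\in K^k\quad(1\le k\le N).\tag{13}$$

If not, there would be points $(x_h,s_h)$ at which $|\eta|>p_h$, for arbitrarily small $h$. They lie in the compact set $\operatorname{supp}\eta$. By (11), $|\eta|\ge p$ at any of their cluster points. But $|\eta|<p$ on $\operatorname{supp}\eta$, by the definition of $\mathcal K_0$.

### Step 4. Bounded variation

Let $\eta\in\mathcal K_0$ and let $h$ be small. Write

$$(v^k,\eta^k)-(v^{k-1},\eta^{k-1})=(v^{k-1},\eta^k-\eta^{k-1})+(v^k-v^{k-1},\eta^k).$$

Express the last term through $R^k(\eta^k)$, which is controlled by (7) and (13). For the convective part, use

$$|(v^{k-1}\cdot\nabla v^k,\eta^k)|\le\|v^{k-1}\|\,\|\nabla v^k\|\,\max|\eta|.$$

This gives

$$|(v^k,\eta^k)-(v^{k-1},\eta^{k-1})|\le R^k(v^k)+C_\eta h\,(1+\|g^k\|+\|\nabla v^k\|).$$

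By (8), the functions $t\mapsto(v_h(t),\eta_h(t))$ are therefore uniformly bounded and have uniformly bounded variation.

Choose a countable subset of $\mathcal K_0$ that is dense in it for the norm of the separable space $C([0,T];\mathbf H)$. By Helly's theorem and a diagonal argument, along a subsequence these functions converge at every $t$, for every $\eta$ in that subset. Since $\|v_h(t)\|\le C$, the convergence extends to all $\eta\in\mathcal K_0$. Also $\eta_h\to\eta$ in $\mathbf W$, uniformly in time. Thus

$$m_\eta(t):=\lim_{h\to0}\,(v_h(t),\eta(t))\quad\text{exists for all }t\in[0,T],\ \eta\in\mathcal K_0.\tag{14}$$

Each $m_\eta$ has bounded variation, because variation is lower semicontinuous under pointwise convergence.

### Step 5. Strong convergence

We apply Lemma 3 in $X=H\times H\times\mathbf H$ to

$$y_h=(u_h,w_h,v_h),\qquad E_h=\|\nabla\theta_h\|^2+\|\nabla w_h\|^2+\|\nabla v_h\|^2.$$

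The required bounds hold by Steps 1 and 2. Fix $t\in(0,T)$. Condition (a) follows from Rellich's theorem, because $u_h=\gamma(\theta_h)$ with $\gamma$ bounded and continuous.

To check (b), take two limits as in (a). By (10), the first two components of each are $u(t)$ and $w(t)$. Call the third components $z_1$ and $z_2$. They belong to $\mathbf V$, being limits of sequences bounded in $\mathbf V$. By (12), they vanish a.e. outside the open set

$$U=\{x\in\Omega:\ p(x,t)>0\}.$$

Let $\phi\in C_c^\infty(U)^3$. By continuity, $p$ has a positive lower bound on $\operatorname{supp}\phi\times I$ for some open interval $I\subset(0,T)$ containing $t$. Choose $\chi\in C_c^\infty(I)$ with $\chi(t)>0$ and with $\max|\chi|$ sufficiently small. Then $\eta(s)=\chi(s)\operatorname{curl}\phi$ belongs to $\mathcal K_0$, and (14) gives

$$\chi(t)(z_1,\operatorname{curl}\phi)=m_\eta(t)=\chi(t)(z_2,\operatorname{curl}\phi).$$

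Lemma 2, applied to $z_1-z_2$, yields $z_1=z_2$. This proves (b).

By Lemma 3 and (10), there is $v\in L^2(0,T;\mathbf H)$ such that

$$u_h,u_h^-\to u,\qquad w_h,w_h^-\to w,\qquad v_h,v_h^-\to v\qquad\text{strongly in }L^2(Q).\tag{15}$$

The delayed functions have the same limits for the following reason. They are uniformly bounded in $X$, they equal $y_h(\cdot-h)$ on $(h,T)$, and translation is continuous in $L^2$. By (9), we also have $w_h\rightharpoonup w$ in $L^2(0,T;V)$ and $v_h\rightharpoonup v$ in $L^2(0,T;\mathbf V)$.

### Step 6. The biomass and nutrient equations

By (15), the uniformly bounded coefficients $u_h^-$, $w_h$, $d(u_h^-)$ and $f(w_h^-)$ converge in measure. Multiplication by such a sequence preserves weak convergence in $L^2(Q)$. So every term of (5) converges weakly in $L^2(0,T;V_0^*)$, and every term of (6) converges weakly in $L^2(0,T;V^*)$. The limits are (1) and (2).

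It remains to identify $\theta$, which we do by Minty's argument. For each $s\in\mathbb R$, monotonicity gives $(u_h-\gamma(s))(\theta_h-s)\ge0$. The first factor converges strongly in $L^2(Q)$ and the second weakly. Hence, a.e. in $Q$,

$$(u-\gamma(s))(\theta-s)\ge0\qquad\text{for all rational }s.$$

Let $s$ tend to $\theta(x,t)$ from each side. This gives $u=\gamma(\theta)$, that is, $\theta\in\beta(u)$. So (i) and (ii) hold.

### Step 7. The variational inequality

Pass to a last subsequence so that $v_h(t)\to v(t)$ in $\mathbf H$ for a.e. $t$. At each remaining time, redefine $v(t)$ to be any weak cluster point of $(v_h(t))$. Then $v(t)$ is a weak cluster point of $(v_h(t))$ for **every** $t\in[0,T]$.

Consequently $v$ is bounded in $\mathbf H$ and $v(0)=v_0$. The constraint holds for $t>0$ by (12), and for $t=0$ by hypothesis. For $\eta\in\mathcal K_0$, (14) gives $(v(t),\eta(t))=m_\eta(t)$ for all $t$. So this function has bounded variation, and by scaling the same is true for $\eta\in\mathcal K(p)$.

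To prove (3), let $\eta\in\mathcal K_0$ and put $e^k=v^k-\eta^k$. For small $h$, (7) and (13) give $R^k(e^k)\ge0$. Moreover,

$$(v^k-v^{k-1},e^k)\ge\tfrac12\|e^k\|^2-\tfrac12\|e^{k-1}\|^2+\int_{t_{k-1}}^{t_k}(\eta',e^k)\,ds.$$

Fix $t\in[0,T]$. Summing over $1\le k\le\bar t/h$ and using (4), we obtain

$$\tfrac12\|e_h(t)\|^2+\int_0^{\bar t}\big[(\eta'-g,e_h)+\nu(\nabla v_h,\nabla e_h)-(v_h^-\cdot\nabla v_h,\eta_h)\big]\,ds\le\tfrac12\|v^0-\eta(0)\|^2.$$

Let $h\to0$ along a subsequence with $v_h(t)\rightharpoonup v(t)$. By weak lower semicontinuity,

$$\liminf\|e_h(t)\|^2\ge\|v(t)-\eta(t)\|^2,\qquad\liminf\int_0^{\bar t}\|\nabla v_h\|^2\ge\int_0^t\|\nabla v\|^2.$$

Every other term on the left pairs a weakly convergent factor with a strongly convergent one in $L^2(Q)$, and so converges. For the convective term the factors are $\nabla v_h$ and $\mathbf 1_{(0,\bar t)}\,\eta_h\otimes v_h^-$. The latter converges strongly by (15), since $\eta_h\to\eta$ uniformly on $\overline Q$.

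By (4), $-(v\cdot\nabla v,\eta)=(v\cdot\nabla v,v-\eta)$ at a.e. time. This proves (3) for $\eta\in\mathcal K_0$. For $\eta\in\mathcal K(p)$, apply it to $\lambda\eta$ and let $\lambda\uparrow1$. The proof of Theorem 1 is complete. ∎

## 5. Prescribed obstacles

The same argument proves [2, Theorem 1.1] as originally stated, without the Lipschitz assumption added in [3].

**Corollary 4.** *Let $p:\overline Q\to[0,\infty]$ be continuous and $g\in L^2(0,T;\mathbf H)$. Let $v_0\in\mathbf H$ satisfy $|v_0|\le p(\cdot,0)$ a.e. Then there is a function $v$ with all the properties listed in Theorem 1(iii), for this obstacle $p$.*

*Proof.* Omit $u,\theta,w$ from Section 4. Take $K^k=\{z\in\mathbf V:|z|\le p(\cdot,t_k)\text{ a.e.}\}$ and $p_h(x,t)=p(x,\bar t)$. The argument for the velocity used only two facts about the obstacles: continuity of $p$, and (11). Both hold here. ∎
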